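\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumitem,fullpage,hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\KK}{\mathcal K}
\newcommand{\EE}{\mathcal E}
\newcommand{\p}{\mathfrak p}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fq}{\mathfrak q}
\newcommand{\Nm}{\mathrm N}
\newcommand{\rb}{\overline\rho}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}
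\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{On prescribed class groups of function fields over a fixed finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\F_q$ be any finite field and $\ell\nmid q$ an odd prime. We prove that every non-trivial cyclic $\ell$-group is the $\ell$-part of the class group of infinitely many hyperelliptic curves over $\F_q$. This is the existence statement predicted for cyclic groups by the Cohen--Lenstra heuristics, with no lower bound on $q$. We prove the same for relative class groups over an arbitrary global function field. Consequently, every abelian $\ell$-group of rank $r\geq 1$ occurs for infinitely many covers of $\mathbb P^1_{\F_q}$ of degree $2^r$. We also realize the cyclic groups in every prime degree less than $\ell$.
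\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Cohen and Lenstra \cite{CL} predicted that, for an odd prime $\ell$, each finite abelian $\ell$-group is the $\ell$-class group of a positive proportion of quadratic fields. Cohen--Martinet \cite{CM} extended the prediction to other degrees and base fields, and Friedman--Washington \cite{FW} extended it to hyperelliptic curves over a finite field $\F_q$. A great deal is known when $q$ is large. Achter \cite{Ach} treated the limit $q\to\infty$. Ellenberg--Venkatesh--Westerland \cite{EVW} showed that the upper and lower densities for a given $q\not\equiv1 \pmod\ell$ approach the predicted value as $q$ grows. Landesman--Levy \cite{LL} computed each moment exactly for all sufficiently large $q$. In these results, $q$ has to be large in terms of the group under consideration.

Over an arbitrary finite field, the results known to us are of two kinds. Some produce class groups containing a given subgroup, as in the works of Friesen \cite{Fri} and Pacelli \cite{Pac}. Others produce class numbers prime to $\ell$, as in the works of Byeon \cite{Bye} and Pacelli--Rosen \cite{PR}. To realize a non-trivial group exactly, one needs a lower bound and an upper bound for the same field. Genus theory can supply both when $\ell$ divides the degree; see Yahagi \cite{Yah} and Dominguez--Miller--Wong \cite{DMW} for number fields. In this article we obtain both in degrees prime to $\ell$, for every $q$.

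Our lower bound is the classical one, in the form used by Yamamoto \cite{Yam}. A function with divisor divisible by $N=\ell^m$ gives a class of order $N$, provided that it fails to be an $\ell$-th power at an auxiliary place. Our upper bound follows Hartung \cite{Har}: if a weighted sum of class numbers is not divisible by $\ell N$, then one of its terms is not. The Selberg trace formula expresses a sum over exactly the fields in question as the trace of a Hecke operator. Wiles \cite{Wil} controlled such sums modulo $\ell$ by means of Galois representations and the Chebotarev density theorem. Our sums are always divisible by $N$, and the new step is to control them modulo $\ell N$. For this we use congruences between automorphic forms whose types differ by a character of order $\ell$, together with Pink's Lie algebra \cite{Pin} of the resulting Galois image.

\subsection{The existence conjecture}
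Let $F$ be a global function field with field of constants $\F_q$. Let $\Cl(F)$ denote its group of divisor classes of degree zero, and let $\Cl(F)_\ell$ denote the $\ell$-primary part. We fix two primes $n$ and $\ell$, subject to the following hypotheses.
\begin{enumerate}[leftmargin=5em]
\item[\textsc{(Char)}] $\ell\nmid q$.
\item[\textsc{(Deg)}] $\ell>n$.
\end{enumerate}
An extension $K/F$ is called \emph{geometric} if it is separable and $K$ has field of constants $\F_q$. For a geometric extension of degree $n$, we have
\begin{equation}\label{eq:split}
\Cl(K)_\ell\cong\Cl(F)_\ell\oplus P(K/F),
\end{equation}
where $P(K/F)$ is the kernel of the norm. This kernel maps isomorphically onto the $\ell$-part of the finite group $\Pic(K)/\Pic(F)$. The heuristics, as adjusted for roots of unity in \cite{LST}, lead to the following statement.

\begin{conjecture}\label{conj}
Every finite abelian $\ell$-group is isomorphic to $P(K/F)$ for infinitely many geometric quadratic extensions $K/F$.
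\end{conjecture}

\subsection{Quadratic extensions: Theorem \ref{thm:quad}}
Our first theorem proves Conjecture \ref{conj} for all non-trivial cyclic groups.

\begin{Theorem}\label{thm:quad}
Let $F$ be any global function field, let $\ell$ be an odd prime different from its characteristic, and let $m\geq1$. Then there are infinitely many geometric quadratic extensions $K/F$ with $P(K/F)\cong\Z/\ell^m\Z$.
\end{Theorem}

Taking $F=\F_q(t)$, we obtain hyperelliptic curves over $\F_q$ of arbitrarily large genus whose Jacobians $J$ satisfy $J(\F_q)[\ell^\infty]\cong\Z/\ell^m\Z$. Since the base field is arbitrary, the theorem can also be iterated.

\begin{corollary}\label{cor:all}
Let $\ell\nmid q$ be an odd prime and let $A$ be a finite abelian $\ell$-group of rank $r\geq1$. Then there are infinitely many geometric extensions $K/\F_q(t)$ of degree $2^r$ with $\Cl(K)_\ell\cong A$.
\end{corollary}

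\subsection{Extensions of prime degree: Theorem \ref{thm:prime}}
Over the rational function field, we can treat other degrees and control the behaviour at infinity.

\begin{Theorem}\label{thm:prime}
Suppose that \textsc{(Char)} and \textsc{(Deg)} hold, and let $m\geq1$. Then there are infinitely many separable extensions $K/\F_q(t)$ of degree $n$, totally ramified at $\infty$, with $\Cl(K)_\ell\cong\Z/\ell^m\Z$.
\end{Theorem}

For these fields, $\Cl(K)$ is the ideal class group of the integral closure of $\F_q[t]$. When $n=2$ and $q$ is odd, they are the imaginary quadratic fields $\F_q(t)(\sqrt f)$ with $f$ of odd degree.

\begin{remark}
We prove that there are infinitely many fields, and we obtain no density. We do not prove Conjecture \ref{conj} for non-cyclic groups: Corollary \ref{cor:all} realizes them only in a degree depending on their rank.
\end{remark}

\subsection*{Notations}
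We put $N=\ell^m$ with $m\geq 1$. We write $\A$ for the adeles of $F$, $G_F$ for its absolute Galois group, $I_v$ for an inertia group at $v$, and $\Nm v$ for the size of the residue field at $v$. We fix an isomorphism $\mathbb C\cong\overline\Q_\ell$. We let $\OO$ be the ring of integers of a finite extension of $\Q_\ell$ containing $\sqrt q$, enlarged when necessary. Its maximal ideal is $\p$ and its residue field is $\F$.

\section{Hecke operators for division algebras}\label{sec:hecke}

\subsection{Test functions}\label{subsec:data}
Let $D$ be a central division algebra of degree $n$ over $F$. Put $G(F)=D^\times/F^\times$ and $G(\A)=D_\A^\times/\A^\times$. The quotient $G(F)\backslash G(\A)$ is compact. Let $U=\prod_vU_v$ be an open compact subgroup in which each $U_v$ is the image of the units of a maximal order. We give each $U_v$ volume one. We fix the following data.
\begin{enumerate}[label=(\roman*)]
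\item A finite set $\KK$ of separable extensions of $F$ of degree $n$, containing the constant extension. These are the fields that we wish to avoid.
\item A prime $s\geq5$ not dividing $n\ell q$.
\item A finite set $S$ of places containing those at which $D$ ramifies and, for each $v\in S$, a locally constant class function $\varphi_v:U_v\to\OO$, extended by zero to $G(F_v)$.
\item A place $\fl\notin S$ that splits completely in $F(\mu_{s\ell})$, and in $K(\beta^{1/\ell})$ for all $K\in\KK$ and all $\beta\in K^\times$ with $\dv(\beta)\in\ell\Div(K)$.
\item A character $\epsilon$ of $k^\times$ of order $s$, where $k$ is the residue field at $\fl$.
\end{enumerate}
The elements $\beta$ in (iv) form a finite group modulo $\ell$-th powers, so there are infinitely many choices of $\fl$. Put $\Delta=k^\times/(k^\times)^\ell$, a group of order $\ell$. By (iv), the image of $\F_q^\times$ in $\Delta$ is trivial.

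Suppose that $u\in U_\fl=\PGL_n(\OO_{F_\fl})$ stabilizes a line $L\subset k^n$. We put $\nu_L(u)=a^n/\det u\in k^\times$, where $a$ is the eigenvalue on $L$; this is independent of the lift of $u$ to $\GL_n(\OO_{F_\fl})$. Let $U'_\fl$ be the stabilizer of the first coordinate line, and let $\nu$ be the corresponding character of $U'_\fl$. For a character $\xi$ of $\Delta$, define a function on $U_\fl$, extended by zero, by
\[
\Phi_\xi(u)=\sum_{uL=L}(\epsilon\xi)(\nu_L(u))^{-1}.
\]
Its trace on an admissible representation is the dimension of the space of vectors on which $U'_\fl$ acts by $\epsilon\xi\circ\nu$.

For $\fq\notin S\cup\{\fl\}$, let $\widetilde h_\fq$ be the spherical function on $\GL_n(F_\fq)$ with Satake transform $z_1^N+\dots+z_n^N$. It is $\OO$-valued by Newton's identities. Let $h_\fq$ be its image in the spherical Hecke algebra of $\PGL_n(F_\fq)$. By a \emph{monomial} we mean a product $h=h_{\fq_1}\cdots h_{\fq_a}$ at distinct places, extended by the characteristic functions of the remaining $U_v$ with $v\notin S\cup\{\fl\}$. For $\delta\in\Delta$, let $\lambda_\delta(h)$ be the trace on $L^2(G(F)\backslash G(\A))$ of
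\[
f=h\otimes\bigotimes_{v\in S}\varphi_v\otimes f_\fl,\qquad f_\fl=\frac1\ell\sum_\xi\xi(\delta)\Phi_\xi.
\]
The value $f_\fl(u)$ is the sum of $\epsilon(\nu_L(u))^{-1}$ over the stable lines $L$ for which $\nu_L(u)$ maps to $\delta$. In particular, $f$ is $\OO$-valued.

\subsection{Producing divisor classes}

\begin{proposition}\label{prop:geom}
Suppose that $\delta\neq1$ and that $\lambda_\delta(h)\notin N\p$ for some monomial $h$. Then there exists $\gamma\in D^\times$, whose image in $G(F_v)$ is conjugate into the support of $\varphi_v$ for all $v\in S$, with the following properties. The field $K=F(\gamma)$ is a geometric extension of degree $n$, it is not isomorphic to a member of $\KK$, and $P(K/F)\cong\Z/N\Z$.
\end{proposition}

\begin{proof}
The trace formula for a compact quotient gives
\[
\lambda_\delta(h)=\sum_{\gamma}I(\gamma),\qquad I(\gamma)=\int_{G(F)_\gamma\backslash G(\A)}f(x^{-1}\gamma x)\,dx,
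\]
where $\gamma$ runs over the conjugacy classes of $G(F)$ and only finitely many terms are non-zero. Choose $\gamma$ with $I(\gamma)\notin N\p$ and lift it to $D^\times$. Put $K=F(\gamma)$ and $\beta=\gamma^n/\Nrd(\gamma)$. Scaling $\gamma$ does not change $\beta$.

\emph{Step 1: the field $K$.} By the definition of $f_\fl$, there is a place $w\mid\fl$ of $K$ at which $\beta$ reduces to an element of $k^\times$ with image $\delta$. The residue degree of $w$ is less than $\ell$. Hence
\begin{equation}\label{eq:nonpower}
\beta\notin\F_q^\times\cdot(K_w^\times)^\ell.
\end{equation}
If $\gamma^n$ belonged to $F$, we would have $\beta=\pm1$, contradicting \eqref{eq:nonpower}. As $n$ is prime, it follows that $K=F(\gamma^n)$ is separable of degree $n$. If $x\gamma x^{-1}=c\gamma$ with $x\in D^\times$ and $c\in F^\times$, then $c^n=1$. Thus $x$ commutes with $\gamma^n$ and lies in $K$. The centralizer $G(F)_\gamma$ is therefore $T(F)=K^\times/F^\times$. We put $T(\A)=\A_K^\times/\A^\times$.

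\emph{Step 2: $\dv(\beta)$ is divisible by $N$.} Away from the places $\fq_i$, the element $\gamma$ is conjugate into $U_v$, so $\beta$ is a unit at all places above $v$. Let $\fq$ be one of the $\fq_i$. The integral $I(\gamma)$ is a volume times a product of local orbital integrals. Hence some $\gamma'\in F_\fq^\times\gamma$ has a non-zero orbital integral against $\widetilde h_\fq$.

The element $\gamma'$ lies in the Levi subgroup $M=\prod_{w'\mid\fq}\GL_{F_\fq}(K_{w'})$. By parabolic descent \cite[Chapter 4]{Lau}, its orbital integral is a non-zero multiple of its orbital integral on $M$ against the constant term of $\widetilde h_\fq$. This constant term has Satake transform $\sum z_i^N$. It is thus supported on elements for which the determinant of one block has valuation $N$ and the determinants of the other blocks are units. Hence $f_{w'}\operatorname{ord}_{w'}(\gamma')\in\{0,N\}$ for each $w'\mid\fq$, where $f_{w'}$ is the residue degree. Since $f_{w'}<\ell$, each $\operatorname{ord}_{w'}(\gamma')$ is divisible by $N$. The same then holds for $\operatorname{ord}_{w'}(\beta)$.

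\emph{Step 3: the lower bound.} By Step 2, \eqref{eq:nonpower} and the choice of $\fl$, the field $K$ is not isomorphic to a member of $\KK$. In particular, it is geometric. Since $\beta$ has norm one, the class of $\dv(\beta)/N$ lies in $P(K/F)$. If this class were killed by $N/\ell$, then $\beta$ would be a constant times an $\ell$-th power. By \eqref{eq:nonpower}, its order is exactly $N$.

\emph{Step 4: the upper bound.} Put $C_x=T(\A)\cap xUx^{-1}$. We have the finite sum
\[
I(\gamma)=\sum_{x\in T(\A)\backslash G(\A)/U}f(x^{-1}\gamma x)\,\frac{[T(\A):T(F)C_x]}{\#(T(F)\cap C_x)}.
\]
The denominators are prime to $\ell$ by Lemma \ref{lem:torsion}. The compact group $C_x$ maps into the torsion subgroup of $\Div(K)/\Div(F)$, which is killed by $n$. Hence $T(\A)/T(F)C_x$ surjects onto the $\ell$-part of $\Pic(K)/\Pic(F)$. It follows that $I(\gamma)\in\#P(K/F)\cdot\OO$. Since $I(\gamma)\notin N\p$, we obtain $\#P(K/F)\leq N$. Together with Step 3, this proves the proposition.
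\end{proof}

\section{Automorphic representations and associated Galois representations}\label{sec:galois}

We use two published correspondences. By Badulescu--Roche \cite{BR}, automorphic representations of $G(\A)$ occur with multiplicity one and transfer injectively to discrete automorphic representations of $\PGL_n(\A)$, compatibly with the local Jacquet--Langlands correspondence. Since $n$ is prime, discrete non-cuspidal representations are one-dimensional \cite{MW}. Thus the automorphic representations $\pi$ of $G(\A)$ of dimension greater than one correspond bijectively to the cuspidal representations that are square-integrable wherever $D$ ramifies. By Drinfeld and Lafforgue \cite[Th\'eor\`eme VI.9, Corollaire VII.5]{Laf}, cuspidal representations of $\PGL_n(\A)$ correspond bijectively to the irreducible, continuous, almost everywhere unramified representations $G_F\to\GL_n(\overline\Q_\ell)$ of determinant one. This is compatible with the local Langlands correspondence at every place. We write $\rho_\pi$ for the representation attached to $\pi$.

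For an automorphic representation $\pi$ of $G(\A)$ that is unramified outside $S\cup\{\fl\}$, and a character $\xi$ of $\Delta$, put
\[
\mu(\pi,\xi)=\Tr\pi_\fl(\Phi_\xi)\prod_{v\in S}\Tr\pi_v(\varphi_v).
\]
Let $\mathcal J$ be the finite set of pairs $j=(\pi_j,\xi_j)$ for which $\mu_j=\mu(\pi_j,\xi_j)$ is non-zero. The character $\epsilon\xi\circ\nu$ is non-trivial on the subgroup of matrices $\diag(a,a^{-1},1,\dots,1)$, so no $\pi_j$ is one-dimensional. We realize $\rho_j=\rho_{\pi_j}$ over $\OO$, and we denote its reduction by $\rb_j$. Then
\begin{equation}\label{eq:spectral}
\lambda_\delta(h_{\fq_1}\cdots h_{\fq_a})=\frac1\ell\sum_{j\in\mathcal J}\xi_j(\delta)\mu_j\prod_{i=1}^a\Tr\rho_j(\Frob_{\fq_i}^N).
\end{equation}

We view characters of $k^\times$ as characters of $I_\fl$ by local class field theory.

\begin{lemma}\label{lem:inertia}
Let $j\in\mathcal J$ and put $\chi=\epsilon\xi_j$. There is an idempotent matrix $e_j$ of rank one such that
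\[
\rho_j(\sigma)=\chi(\sigma)^{-1}\bigl(1+(\chi(\sigma)^n-1)e_j\bigr)\qquad\text{for all }\sigma\in I_\fl.
\]
\end{lemma}

\begin{proof}
Extend $\chi$ to $F_\fl^\times$. The twist $\pi_{j,\fl}\otimes(\chi\circ\det)$ has a non-zero vector fixed by the matrices of $\GL_n(\OO_{F_\fl})$ whose first column is congruent to the first basis vector. By \cite{JPSS}, applied to the contragredient, its conductor exponent is at most one. Hence $\rho_j\otimes\chi$ is tame at $\fl$, and $I_\fl$ fixes a hyperplane pointwise. The determinant on $I_\fl$ is $\chi^n\neq1$, so a generator of tame inertia acts semisimply. The lemma follows.
\end{proof}

We say that $i,j\in\mathcal J$ lie in the same \emph{block} if $\Tr\rb_i=\Tr\rb_j$. We shall look for a union of blocks $B\subset\mathcal J$ satisfying two hypotheses.
\begin{enumerate}[leftmargin=5em]
\item[\textsc{(Prim)}] For each $j\in B$, the representation $\rb_j\otimes\overline\F$ is irreducible and is not induced from a character.
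\item[\textsc{(Mult)}] The sum $\sum_{j\in B,\ \xi_j=\xi}\mu_j$ is a unit $d\in\OO^\times$ that is independent of $\xi$.
\end{enumerate}

\section{Pseudo-reflections and Pink's Lie algebra}\label{sec:image}

Choose $\tau,\tau_0\in I_\fl$ whose images generate the $s$-Sylow and the $\ell$-Sylow subgroup of $k^\times$, respectively. Put $\zeta=\epsilon(\tau)$ and $\omega=\zeta^n$. Both are primitive $s$-th roots of unity. We have
\begin{equation}\label{eq:e}
e_j=\frac{\zeta\rho_j(\tau)-1}{\omega-1}\in M_n(\OO).
\end{equation}
Let $\delta_0$ be the image of $\tau_0$ in $\Delta$, and let $\delta_1\neq1$ be the square root of $\delta_0^n$ in $\Delta$. In the local ring $\OO[\Delta]$, put
\begin{equation}\label{eq:u}
y=\frac{\delta_1-\delta_1^{-1}}2,\qquad x=(\omega-\omega^{-1})y^2,\qquad u=x+\sqrt{1+x^2},
\end{equation}
where the square root is congruent to $1$ modulo the maximal ideal. The goal of this section is to realize $\zeta^{-1}\omega u$ as an eigenvalue throughout a block.

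\subsection{Pairs of pseudo-reflections}

\begin{lemma}\label{lem:pair}
Suppose that $\rb_j$ satisfies \textsc{(Prim)}. Then there exists $g\in G_F$ such that $c=\Tr\bigl(e_j\rho_j(g)e_j\rho_j(g)^{-1}\bigr)$ satisfies $c(1-c)\in\OO^\times$.
\end{lemma}

\begin{proof}
Let $\EE\subset M_n(\overline\F)$ be the set of conjugates of the reduction of $e_j$ under $\rb_j(G_F)$. Suppose that the lemma fails. Then the following assertion holds for $a=2$: every product of $a$ elements of $\EE$ has trace $0$ or $1$.

Assume this assertion for some $a\geq2$. Let $e,e'\in\EE$, let $W$ be a product of $a-1$ elements of $\EE$, and put $r=1+(\omega-1)e$. Since $r^ie'r^{-i}\in\EE$, the quantity
\[
\Tr(r^ie'r^{-i}W)=A+\omega^i\Tr\bigl(ee'(1-e)W\bigr)+\omega^{-i}\Tr\bigl((1-e)e'eW\bigr)
\]
lies in $\{0,1\}$ for every $i$. Here $A$ is independent of $i$. Write the right side as $R(\omega^i)$. The polynomial $z^2R(z)(R(z)-1)$ has degree at most four and has $s\geq5$ roots. Hence $R$ is constant, that is,
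\begin{equation}\label{eq:orth}
\Tr\bigl(ee'(1-e)W\bigr)=\Tr\bigl((1-e)e'eW\bigr)=0.
\end{equation}
Therefore $\Tr(ee'W)=\Tr(ee'eW)=\Tr(ee')\Tr(eW)\in\{0,1\}$. By induction, \eqref{eq:orth} holds for all products $W$. It clearly holds for $W=1$ as well.

The unital algebra generated by $\EE$ is spanned by a normal subgroup of $\rb_j(G_F)$. It acts semisimply by Clifford's theorem, so its trace form is non-degenerate by \textsc{(Deg)}. Equation \eqref{eq:orth} now gives $ee'=ee'e=e'e$. Distinct commuting idempotents of rank one are orthogonal. By irreducibility, the images of the elements of $\EE$ decompose $\overline\F^n$ into lines that are permuted transitively. This contradicts \textsc{(Prim)}.
\end{proof}

\subsection{Producing eigenvalues in the group ring}
We recall the result of Pink that we need.

\begin{theorem}[Pink, {\cite[\S2]{Pin}}]\label{thm:pink}
Let $\mathbb T$ be a complete Noetherian local ring with finite residue field of odd characteristic. Let $H_1$ be a closed subgroup of $\SL_2(\mathbb T)$ with trivial reduction modulo the maximal ideal. Put $\Theta(h)=h-\frac12\Tr(h)$. Let $L$ be the closed additive group generated by $\Theta(H_1)$, and let $L_2$ be the closed additive group generated by $[L,L]$. Then $\Theta$ maps the closed commutator subgroup of $H_1$ onto $L_2$.
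\end{theorem}

\begin{proposition}\label{prop:eigen}
Let $B_0$ be a block satisfying \textsc{(Prim)}. There exists $\sigma\in G_F$ such that, for every $j\in B_0$, the eigenvalues of $\zeta\rho_j(\sigma)$ are
\[
\omega\,\xi_j(u),\quad\xi_j(u)^{-1},\quad1,\ \dots,\ 1.
\]
\end{proposition}

\begin{proof}
Let $\mathbb T\subset\OO^{B_0}$ be the local ring of tuples whose entries are all congruent modulo $\p$. It is an $\OO[\Delta]$-algebra through $(\xi_j)_j$. Choose $g$ as in Lemma \ref{lem:pair} for one $j\in B_0$. For all $j\in B_0$, put $e'_j=\rho_j(g)e_j\rho_j(g)^{-1}$ and $c_j=\Tr(e_je'_j)$. By \eqref{eq:e}, the tuple $c=(c_j)$ lies in $\mathbb T$, and $c(1-c)$ is a unit.

We first reduce to dimension two. Let $v_j$ span the image of $e_j$. Since $c_j\neq0,1$, the vectors $v_j$ and $e'_jv_j$ span a plane complementary to $W_j=\ker e_j\cap\ker e'_j$. In this basis, the two families of idempotents act on the planes by
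\[
e=\begin{pmatrix}1&c\\0&0\end{pmatrix},\qquad e'=\begin{pmatrix}0&0\\1&1\end{pmatrix}.
\]
Let $\widetilde H\subset G_F$ be the closed subgroup generated by $\tau$, $\tau_0$ and $g\tau g^{-1}$. By Lemma \ref{lem:inertia}, it acts by scalars on each $W_j$. It acts on the planes through a homomorphism $\varrho:\widetilde H\to\GL_2(\mathbb T)$. The group $H=\mathbb T^\times\varrho(\widetilde H)$ contains
\[
r=1+(\omega-1)e,\qquad r'=1+(\omega-1)e',\qquad r_0=\delta_1e+\delta_1^{-1}(1-e).
\]
Let $H_1$ be the normal subgroup of $H$ consisting of the elements of determinant one with trivial reduction. Define $L$ and $L_2$ as in Theorem \ref{thm:pink}. Both are stable under conjugation by $H$. Put $Z=2e-1$. Then $yZ=\Theta(r_0)$ lies in $L$.

For $i\in\{1,2\}$, the idempotent $e''=(r')^ie(r')^{-i}$ satisfies
\[
c'':=\Tr(ee'')=1+(\omega^i+\omega^{-i}-2)c(1-c).
\]
Thus $1-c''$ is a unit. Since $s\geq5$, the two values of $c''$ differ by a unit, so we may choose $i$ for which $c''$ is a unit too. Put $Z''=2e''-1$, which is an $H$-conjugate of $Z$. In a basis of $\mathbb T^2$ in which $Z=\diag(1,-1)$, we have
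\[
Z''=\begin{pmatrix}\kappa&b\\b'&-\kappa\end{pmatrix},\qquad\kappa=2c''-1,\qquad bb'=1-\kappa^2\in\mathbb T^\times.
\]
Averaging over conjugation by the powers of $r$ shows that $L_2$ contains the diagonal part of each of its elements.

Consider the closed additive group $\mathfrak a=\{a\in\mathbb T:aZ\in L_2\}$. If $a\in\mathfrak a$, then $aZ''\in L_2$, and so $\kappa a\in\mathfrak a$. Hence $\mathfrak a$ is stable under multiplication by $1-\kappa^2$. It is also stable under the inverse of this unit, since that inverse is a limit of positive powers. The diagonal part of $[\,y\,rZ''r^{-1},\,yZ''\,]\in L_2$ equals
\[
(\omega-\omega^{-1})\,y^2\,(1-\kappa^2)\,Z.
\]
We conclude that $xZ\in L_2$.

By Theorem \ref{thm:pink}, the closed commutator subgroup of $H_1$ contains $\sqrt{1+x^2}+xZ=\diag(u,u^{-1})$. This matrix equals $\varrho(\sigma_0)$ for some $\sigma_0$ in the closed commutator subgroup of $\widetilde H$. Such an element acts trivially on every $W_j$. The element $\sigma=\tau\sigma_0$ has the required eigenvalues.
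\end{proof}

\section{Proofs of main results}

All our results rest on the following criterion.

\begin{proposition}\label{prop:criterion}
Suppose that some union of blocks $B\subset\mathcal J$ satisfies \textsc{(Prim)} and \textsc{(Mult)}. Then there exists $\gamma$ as in Proposition \ref{prop:geom}.
\end{proposition}

\begin{proof}
For $\sigma\in G_F$, put $t(\sigma)=(\Tr\rho_j(\sigma^N))_j\in\OO^{\mathcal J}$. Let $\mathbb S$ be the $\OO$-subalgebra generated by these tuples. It is finite over $\OO$, hence a product of local rings. We have $\Tr\rb_j(\sigma^N)=(\Tr\rb_j(\sigma))^N$. The maximal ideals of $\mathbb S$ therefore correspond to the blocks, and $\mathbb S$ contains the characteristic function of each block. Put
\[
w=\zeta^{-N}\bigl(\omega^Nu^N+u^{-N}+n-2\bigr)\in\OO[\Delta].
\]
We apply Proposition \ref{prop:eigen} to each block in $B$. This shows that $\mathbb S$ contains the tuple $\mathbf w$ whose entries are $\xi_j(w)$ for $j\in B$ and $0$ for $j\notin B$.

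By Lemma \ref{lem:groupring}, there exists $\delta\neq1$ such that the coefficient $w_{\delta^{-1}}$ of $\delta^{-1}$ in $w$ lies in $N\OO^\times$. Consider the linear form $\Lambda(\mathbf a)=\ell^{-1}\sum_j\xi_j(\delta)\mu_ja_j$ on $\OO^{\mathcal J}$. By \textsc{(Mult)},
\[
\Lambda(\mathbf w)=\frac d\ell\sum_\xi\xi(\delta w)=d\,w_{\delta^{-1}}\notin N\p.
\]
The tuple $\mathbf w$ is an $\OO$-linear combination of products $t(\sigma_1)\cdots t(\sigma_a)$. So $\Lambda$ takes a value outside $N\p$ on one of these products. This is an open condition on $(\sigma_1,\dots,\sigma_a)$. By the Chebotarev density theorem, we may take the $\sigma_i$ to be Frobenius elements at distinct places $\fq_i\notin S\cup\{\fl\}$. Equation \eqref{eq:spectral} gives $\lambda_\delta(h_{\fq_1}\cdots h_{\fq_a})\notin N\p$, and Proposition \ref{prop:geom} applies.
\end{proof}

The finite set $\KK$ is arbitrary. To obtain infinitely many fields, it is thus enough to construct, for any given $\KK$, the remaining data of Section \ref{subsec:data} together with a set $B$.

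\subsection{Proof of Theorem \ref{thm:quad}: a block of multiplicity one}
Let $n=2$. We construct a residual representation, and then rigidify its deformations by the method of auxiliary places due to Ramakrishna \cite{Ram} and Taylor \cite{Tay}.

Choose two places $v_1,v_2$ of the same large degree, with $v_1$ split in every everywhere unramified quadratic extension of $F$. By Zsigmondy's theorem, there is a prime $s>\max(5,\ell)$ that divides $\Nm v_1+1$ and does not divide $q^2-1$. Let $D$ be the quaternion algebra ramified exactly at $v_1$ and $v_2$. The group $U_{v_i}$ has a cyclic quotient of order $\Nm v_i+1$. Let $\theta_i$ be a character of order $s$ of this quotient, and put $\varphi_{v_i}=\theta_i^{-1}$. Exactly one irreducible representation of $G(F_{v_i})$ contains $\theta_i$, and it does so once. Its parameter is the irreducible representation of determinant one whose restriction to inertia is $\theta_i\oplus\theta_i^{-1}$. Choose $\fl$ and $\epsilon$ as in Section \ref{subsec:data}.

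By Lemma \ref{lem:torsion}, the group $G(F)$ has no element of order $s$. Hence there is a non-zero function on $G(F)\backslash G(\A)$ that transforms under $U'_\fl\prod_{v\neq\fl}U_v$ by the character $\theta_1\theta_2(\epsilon\circ\nu)$. Choose an automorphic representation $\pi$ containing such a function, and let $\rb$ be the reduction of $\rho_\pi$. It is unramified outside $\{v_1,v_2,\fl\}$, and inertia at each of these places has image of order $s$.

\begin{claim}\label{claim:image}
The projective image of $\rb$ is $\PSL_2(k')$ or $\PGL_2(k')$, for a finite field $k'$ of characteristic $\ell$ with $\#k'>5$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:image}]
The restriction of $\rb$ to the decomposition group at $v_1$ is absolutely irreducible. Suppose that $\rb$ is induced from a quadratic extension. That extension is everywhere unramified, because $s$ is odd. So $v_1$ splits in it, and $\rb$ is reducible at $v_1$, a contradiction. The projective image contains an element of order $s>5$. The claim now follows from Dickson's classification.
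\end{proof}

We consider lifts of $\rb$ of determinant one. Let $M$ be the trace zero adjoint representation of $\rb$. Fix a character $\xi$ of $\Delta$. Let $Q$ be a finite set of places $v\notin\{v_1,v_2,\fl\}$ such that $\Nm v\equiv1\pmod\ell$ and $\rb(\Frob_v)$ is a sign $\eta_v$ times a non-trivial unipotent matrix. We impose the following local conditions.
\begin{itemize}
\item At $v_i$, inertia acts by $\theta_i\oplus\theta_i^{-1}$.
\item At $\fl$, inertia acts by $\epsilon\xi\oplus(\epsilon\xi)^{-1}$.
\item At $v\in Q$, the lift is conjugate to $\left(\begin{smallmatrix}\chi_v&*\\0&\chi_v^{-1}\end{smallmatrix}\right)$. Here $\chi_v$ is the unramified square root of the cyclotomic character whose value at Frobenius reduces to $\eta_v$.
\item At all other places, the lift is unramified.
\end{itemize}
Each condition is formally smooth over $\OO$, and its tangent space $\mathcal L_v\subset H^1(F_v,M)$ has the same dimension as $H^0(F_v,M)$. For $v\notin Q$, the space $\mathcal L_v$ consists of the unramified classes. For $v\in Q$, this is condition E3 of \cite[\S1]{Tay}, and $\mathcal L_v$ is the image of the first cohomology of the strictly upper triangular matrices. Those matrices lie in $(\Frob_v-1)M$, so $\mathcal L_v$ is a line transversal to the unramified line in the plane $H^1(F_v,M)$.

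Let $\mathrm{Sel}_Q\subset H^1(F,M)$ be the resulting Selmer group and let $\mathrm{Sel}^*_Q\subset H^1(F,M(1))$ be its dual Selmer group. They do not depend on $\xi$. They have the same dimension by the Greenberg--Wiles formula.

\begin{claim}\label{claim:selmer}
One can choose $Q$ such that $\mathrm{Sel}_Q=\mathrm{Sel}_Q^*=0$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:selmer}]
Suppose that cocycles $a$ and $a^*$ represent non-zero classes in $\mathrm{Sel}_Q$ and $\mathrm{Sel}_Q^*$. Let $F'$ be the extension cut out by $M$ and $\mu_\ell$. The group $\Gal(F'/F)$ contains $\PSL_2(k')$ as a normal subgroup of index prime to $\ell$. We have $H^1(\PSL_2(k'),M)=0$ by \cite[Lemma 2.48]{DDT}. Hence $a$ and $a^*$ restrict to non-zero homomorphisms on $G_{F'}$. Since $M$ is irreducible, the image of each one spans $M$ over $\F$.

Choose $\sigma_1\in G_F$ mapping to a non-trivial unipotent element of $\PSL_2(k')$. Then $(\sigma_1-1)M$ is a hyperplane. The set of $\sigma\in G_{F'}$ with $a(\sigma\sigma_1)\in(\sigma_1-1)M$ is either empty or a coset of a subgroup of index at least $\ell\geq3$. The same holds for $a^*$. These two sets do not cover $G_{F'}$. By the Chebotarev density theorem, there is a place $v\notin Q$ of the required kind at which both $a$ and $a^*$ are locally non-zero.

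Let $a'$ be a class satisfying the conditions of $\mathrm{Sel}_Q$ away from $v$. By global reciprocity, its restriction at $v$ pairs trivially with that of $a^*$. So $a'$ is unramified at $v$. Transversality now shows that $\mathrm{Sel}_{Q\cup\{v\}}$ consists of the classes in $\mathrm{Sel}_Q$ that vanish at $v$. This subgroup does not contain $a$, and the claim follows by induction.
\end{proof}

Fix such a set $Q$. By Poitou--Tate duality, as in \cite[\S1]{Tay}, the vanishing of $\mathrm{Sel}_Q^*$ makes the global deformation problem formally smooth. Its tangent space $\mathrm{Sel}_Q$ is zero, so its deformation ring is $\OO$. For each $\xi$, there is thus exactly one lift $\rho_\xi$ satisfying our conditions, even after enlarging $\OO$.

Put $S=\{v_1,v_2\}\cup Q$. For $v\in Q$ and $z\in U_v$, let $\varphi_v(z)$ be the number of lines fixed by the reduction of $z$, minus $2$. The trace of $\varphi_v$ is the dimension of the Iwahori invariants minus twice the dimension of the $U_v$-invariants. On an irreducible generic representation, it equals $1$ for the unramified twists of the Steinberg representation and $0$ otherwise.

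Let $B$ be the set of $j\in\mathcal J$ with $\Tr\rb_j=\Tr\rb$. It satisfies \textsc{(Prim)} by Claim \ref{claim:image}. If $j\in B$, then local-global compatibility and Lemma \ref{lem:inertia} show that $\rho_j$ satisfies the conditions for $\xi_j$. Hence $\rho_j\cong\rho_{\xi_j}$.

Conversely, $\rho_\xi$ is irreducible at $v_1$ and $v_2$, so it comes from a unique automorphic representation $\pi_\xi$ of $G(\A)$. At $v\in Q$, the component of $\pi_\xi$ is generic and has the cuspidal support of an unramified twist of the Steinberg representation. It is therefore such a twist. At $\fl$, its twist by $\epsilon\xi$ has conductor exponent one. So $\Phi_\xi$ has trace one, by the uniqueness of the newvector. Thus $\mu(\pi_\xi,\xi)=1$, and \textsc{(Mult)} holds with $d=1$. Theorem \ref{thm:quad} follows from Proposition \ref{prop:criterion}. \qed

\subsection{Proof of Corollary \ref{cor:all}: towers}
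Write $A=\bigoplus_{i=1}^r\Z/\ell^{m_i}\Z$ with all $m_i\geq1$, and put $K_0=\F_q(t)$. By Theorem \ref{thm:quad}, we can choose geometric quadratic extensions $K_i/K_{i-1}$ successively, with $P(K_i/K_{i-1})\cong\Z/\ell^{m_i}\Z$. Equation \eqref{eq:split} gives $\Cl(K_r)_\ell\cong A$. There are infinitely many choices at the last step. \qed

\subsection{Proof of Theorem \ref{thm:prime}: an explicit multiplicity}
Let $F=\F_q(t)$. We use a Steinberg type at $0$ and a simple supercuspidal type at $\infty$, a combination studied by Gross \cite{Gro}. Let $R=\F_{q^n}\{\Pi\}$ be the twisted polynomial ring with $\Pi a=a^q\Pi$, and put $t=\Pi^n$. Then $R$ is a maximal $\F_q[t]$-order in a division algebra $D$ of degree $n$, ramified exactly at $0$ and $\infty$. We use $R$ to define $U_v$ at the finite places.

Let $\mathfrak P$ be the maximal ideal of the maximal order of $D_\infty$; it is generated by $\Pi^{-1}$. Let $U^i\subset U_\infty$ be the image of $1+\mathfrak P^i$. Then $U^1/U^2\cong\F_{q^n}$. Put $S=\{0,\infty\}$ and $\varphi_0=1$. Let $\varphi_\infty$ be the class function on $U_\infty$ induced from the characteristic function of the coset $(1+\Pi^{-1})U^2$ in $U^1$. Choose $s>\max(n,4)$, $\fl$ and $\epsilon$ as in Section \ref{subsec:data}. We have
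\begin{equation}\label{eq:infty}
\Tr\pi_\infty(\varphi_\infty)=q^{-n}\sum_\psi\psi(1+\Pi^{-1})\dim\pi_\infty^\psi,
\end{equation}
where $\psi$ runs over the characters of $U^1/U^2$, and $\pi_\infty^\psi$ is the subspace on which $U^1$ acts by $\psi$.

For $j\in\mathcal J$, the representation $\pi_{j,\infty}$ is trivial on $U^2$, so it has depth $0$ or $1/n$. Let $B$ be the set of $j$ for which the depth is $1/n$. The local Langlands correspondence for $D_\infty^\times$ preserves depth \cite{ABPS}. Thus $\rho_j$ is tame at $\infty$ if $j\notin B$, and has largest break $1/n$ if $j\in B$. In the second case all breaks equal $1/n$, by the integrality of Swan conductors. Reduction modulo $\p$ preserves breaks, and the same integrality shows that $\rb_j|_{I_\infty}$ is absolutely irreducible; see \cite[Chapter 1]{Kat}. The average of $\Tr\rho_j$ over wild inertia is $0$ for $j\in B$ and $n$ otherwise. Hence $B$ is a union of blocks.

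\begin{claim}\label{claim:prim}
The set $B$ satisfies \textsc{(Prim)}.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:prim}]
Let $j\in B$, and suppose that $\rb_j$ is induced from a character of $G_{F'}$, where $[F':F]=n$. The image of $I_\fl$ has prime order $s>n$. The parameter at $0$ is that of an unramified twist of the Steinberg representation, so the image of $I_0$ is an $\ell$-group, and $\ell>n$. Therefore $F'/F$ is unramified outside $\infty$. It is totally ramified at $\infty$, since $I_\infty$ acts irreducibly. The breaks of the permutation representation are at most $1/n$. So the discriminant of $F'/F$ has degree at most $(n-1)(1+1/n)<2n-2$. This contradicts the Riemann--Hurwitz formula.
\end{proof}

\begin{claim}\label{claim:mult}
The set $B$ satisfies \textsc{(Mult)}.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:mult}]
All one-sided ideals of $R$ are principal, $R^\times=\F_{q^n}^\times$, and $\F_q[t]$ is a principal ideal domain. Hence the orbits and stabilizers of $G(F)$ on $G(\A)/(U^1\prod_{v\neq\infty}U_v)$ are those of $\F_{q^n}^\times/\F_q^\times$ acting by translation on $G(F_\infty)/U^1$. The latter group has order $n(q^n-1)/(q-1)$. The action is thus free, with $n$ orbits.

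After replacing $U_\fl$ by $U'_\fl$, we obtain $d_0=n\cdot\#\mathbb P^{n-1}(k)$ free orbits. For every $\psi$ and $\xi$, the space of automorphic forms transforming by $\psi\cdot(\epsilon\xi\circ\nu)$ under this subgroup therefore has dimension $d_0$. By \eqref{eq:infty},
\[
\sum_{j\in B,\ \xi_j=\xi}\mu_j=q^{-n}d_0\sum_{\psi\neq1}\psi(1+\Pi^{-1})=-q^{-n}d_0.
\]
Since $\#k\equiv1\pmod\ell$, we have $d_0\equiv n^2\pmod\ell$. The sum is thus a unit independent of $\xi$.
\end{proof}

Proposition \ref{prop:criterion} provides a field $K=F(\gamma)$ outside $\KK$ with $\Cl(K)_\ell=P(K/F)\cong\Z/N\Z$. By the choice of $\varphi_\infty$, we have $\gamma\in F_\infty^\times(1+\varpi)$ for a uniformizer $\varpi$ of $D_\infty$. Hence $F_\infty(\gamma)=F_\infty(\varpi)$ has ramification index $n$. This completes the proof of Theorem \ref{thm:prime}. \qed

\appendix
\section{Miscellaneous results}

We record two elementary facts that were used above.

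\begin{lemma}\label{lem:torsion}
Let $K/F$ be a field extension of degree $n$, and let $r\neq n$ be a prime. If $\alpha\in K^\times$ and $\alpha^r\in F$, then $\alpha\in F^\times\mu_r(K)$.
\end{lemma}

\begin{proof}
Put $a=\alpha^r$. Taking norms shows that $a^n$ is an $r$-th power in $F$. Hence so is $a$.
\end{proof}

\begin{lemma}\label{lem:groupring}
Let $u$ be as in \eqref{eq:u}. In the element $\omega^Nu^N+u^{-N}$ of $\OO[\Delta]$, the coefficient of some non-trivial element of $\Delta$ lies in $N\OO^\times$.
\end{lemma}

\begin{proof}
Let $\mathfrak m$ be the maximal ideal of $\OO[\Delta]$. The element $y$ generates the augmentation ideal. Since $y^\ell$ vanishes in $\F_\ell[\Delta]$, we have $y^\ell\in\ell y\,\OO[\Delta]$. For $b\in\OO[\Delta]$ and $i\geq0$, the binomial theorem then gives
\[
(1+\ell^iy^2b)^\ell=1+\ell^{i+1}y^2b',\qquad b'\equiv b\pmod{\mathfrak m}.
\]
By \eqref{eq:u}, we have $u^{\pm1}=1+y^2a_\pm$ with $a_\pm\equiv\pm(\omega-\omega^{-1})\pmod{\mathfrak m}$. Applying the displayed formula $m$ times, we obtain
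\[
\omega^Nu^N+u^{-N}=\omega^N+1+Ny^2b,\qquad b\equiv(\omega^N-1)(\omega-\omega^{-1})\pmod{\mathfrak m}.
\]
The element $b$ is a unit, since $s\nmid2\ell$. As $\ell\geq3$, the image of $y^2b$ in $\F[\Delta]=\F[y]/(y^\ell)$ is a non-zero element of the augmentation ideal. It therefore has a non-zero coefficient at some non-trivial element of $\Delta$.
\end{proof}

\end{document}
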